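\documentclass[a4paper]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{mathtools,amsthm,amssymb,stmaryrd}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\av}{av}
\newcommand{\Tor}{\mathbb T}
\newcommand{\W}{\mathbb W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{\mathinner{:\!#1\!:}}
\newcommand{\sz}{\llbracket Z\rrbracket}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Eyring--Kramers law for the hyperbolic $\phi^4$ model\\ on tori of every size}
\author{Claude}
\date{Autonomous unpublished manuscript}

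\begin{document}
\maketitle

\begin{abstract}
\noindent
We compute the low-temperature frequency of transitions between the two wells of the renormalized cubic wave equation, in equilibrium on a torus of dimension $d\le3$. The side length $L$ is arbitrary, the damping may vanish, and the estimates are uniform in the truncation. For $L\ge2\pi$ the saddle is degenerate or non-constant, and the prefactor contains a power of the inverse temperature $\beta$. For the undamped equation with $L<2\pi$ we show that the transmission coefficient is $1-O(\beta^{-2+\epsilon})$. The previous bound was $1-O(\beta^{-1/4+\epsilon})$, in two dimensions.
\end{abstract}

\section{Introduction}

Let $\Tor^d=(\mathbb R/L\mathbb Z)^d$ with $d\le3$. We study the truncated and renormalized wave equation
\begin{equation}\label{eq:wave}
\partial_{tt}u+\gamma\partial_tu-(1+\Delta)u
=-P_Nu^3+\Big(\frac{3C_N}{\beta}-\frac{m_N}{\beta^2}\Big)u+\sqrt{\frac{2\gamma}\beta}\,P_N\xi .
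\end{equation}
Here $P_N$ projects onto the space $H_N$ of real trigonometric polynomials with wavenumbers $|k|\le N$, and $\xi$ is space-time white noise. The damping is $\gamma\ge0$, so the Hamiltonian equation is included. If $G_N$ is the kernel of $P_N(1-\Delta)^{-1}$, we assume that
\[
C_N-G_N(0)\quad\text{and}\quad m_N-6\int_{\Tor^d}G_N^3\dd x
\quad\text{are bounded in }N.
\]
These are the usual Wick and second-order mass counterterms. The energy
\[
E(u)=\int_{\Tor^d}\tfrac12|\nabla u|^2+\tfrac14(u^2-1)^2\dd x
\]
has minima at $\pm1$. We always take the stationary solution in which $u$ has the $\phi^4_d$ law
\[
\dd\mu\propto\exp\Big(-\beta E(u)+\tfrac12\big(3C_N-\beta^{-1}m_N\big)\norm u_{L^2}^2\Big)\dd u
\]
and $v=\partial_tu$ is $\beta^{-1/2}$ times an independent white noise in $H_N$.

Given two disjoint closed sets $\cD_\pm$, a \emph{transition} is a passage from one to the other that visits neither in between. We write $\cR(\cD_-,\cD_+)$ for the expected number of transitions in $[0,T]$ divided by $T$, in the limit $T\to\infty$. The Eyring--Kramers law describes this frequency as $\beta\to\infty$. The difficulty is to make it uniform in $N$.

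\subsection{Previous literature}

The expected form of the answer is due to Kramers \cite{Kr} and, for many degrees of freedom, Langer \cite{La}. In finite dimension, sharp transition times were obtained in \cite{BEGK} for overdamped dynamics and by Lee, Ramil and Seo \cite{LRS} for fixed positive damping.

For the parabolic counterpart of \eqref{eq:wave}, Berglund and Gentz \cite{BG09,BG13} treated $d=1$. Their work includes the bifurcation at $L=2\pi$, beyond which $0$ is no longer the relevant saddle. The case $d=2$, $L<2\pi$ is due to Berglund, Di~Ges\`u and Weber \cite{BDW}. Brooks and Di~Ges\`u \cite{BD} recently computed the spectral gap for a class of infinite-dimensional gradient systems. Low-temperature expansions of the $\phi^4_2$ measure are proved in \cite{GST}.

For wave equations the starting point has been \emph{transition state theory} (TST), which counts the zeros of the spatial mean $\bar u$. Their frequency $\cR_{\rm TST}$ depends only on the invariant measure. The ratio $\cR/\cR_{\rm TST}$ is called the \emph{transmission coefficient}. Newhall and Vanden-Eijnden \cite{NV} applied TST in $d=1$. The work closest to ours is that of Barashkov and Laarne. To state it, fix $\alpha\in(0,1)$ with $\alpha>d/2-1$, put $C_L=(2\pi/L)^2$, and let
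\[
\cD'_\pm=\big\{|\bar u\mp1|\le\delta,\ \norm{u-\bar u}_{H^{-\alpha}}\le\beta^{-1/2+\epsilon}\big\}.
\]

\begin{theorem}[{\cite[Theorems 1.8 and 1.9]{BL}}]\label{thm:BL}
Let $L<2\pi$. For $d=2,3$, uniformly in $N$,
\[
\cR_{\rm TST}=\frac1{2\pi}\sqrt{\prod_{|k|\le N}\frac{C_L|k|^2+2}{|C_L|k|^2-1|}}\;
e^{-3C_NL^d/2}\,e^{-\beta L^d/4}\,(1+O(\beta^{-1})).
\]
If $d=2$, $\gamma=0$ and $\delta$ is small, then $\cR(\cD'_-,\cD'_+)=\cR_{\rm TST}(1+O(\beta^{-1/4+\epsilon}))$.
\end{theorem}

They ask for the transmission coefficient when $d=3$ and when $\gamma>0$, and they expect that the exponent $1/4$ can be improved. For a recent physical and numerical study of dynamical corrections in field theory, see \cite{GHSS}.

\subsection{Outline of results}

We first describe the saddle $h$. For $L\le2\pi$ it is $h=h_\infty=0$. For $L>2\pi$ let
\begin{equation}\label{eq:h}
h_\infty(x)=\sqrt{\frac{2\mathsf m}{1+\mathsf m}}\,\operatorname{sn}\Big(\frac{x_1}{\sqrt{1+\mathsf m}}\,\Big|\,\mathsf m\Big),
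\qquad L=4\sqrt{1+\mathsf m}\,\mathsf K(\mathsf m),
\end{equation}
where $\mathsf K$ is the complete elliptic integral. This is a planar kink--antikink pair. For large $N$, let $h$ be the even critical point of $E|_{H_N}$ near $h_\infty$. In both cases the Hessian $E''(h)$ on $H_N$ has one negative eigenvalue $-\lambda$, and $\lambda=1$ if $L\le2\pi$. Put $E_*=E(h)$ and $E_*^\infty=E(h_\infty)$.

For $0\le E_0<E_*^\infty$, consider the functions with $E\le E_0$ that the heat flow $\partial_tu=\Delta u+u-u^3$ carries to $\pm1$. Let $\cD_\pm$ be the closed $\delta$-neighbourhood of this set in $H^{-\alpha}$. For $E_0=0$ these are balls around $\pm1$.

\begin{theorem}\label{thm:main}
Let $d\le3$, $L>0$, $\gamma\ge0$ and $0\le E_0<E_*^\infty$. If $\gamma=0$ and $L>2\pi$, assume that $E_0$ is sufficiently close to $E_*^\infty$. For each small $\delta>0$ there is $N_0$, equal to $1$ if $L\le2\pi$, such that for every $\epsilon>0$, uniformly in $N\ge N_0$,
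\[
\cR(\cD_-,\cD_+)=\frac{\nu}{2\pi}\,\Lambda_\beta\,\mathcal P_N\,e^{-\beta E_*}\big(1+O(\beta^{-\kappa/2+\epsilon})\big).
\]
Here $\kappa=1$ if $L\ne2\pi$ and $\kappa=1/2$ if $L=2\pi$, and
\begin{gather*}
\nu=\sqrt{\lambda+\frac{\gamma^2}4}-\frac\gamma2,\qquad
\mathcal P_N=\sqrt{\frac{\prod_{|k|\le N}(C_L|k|^2+2)}{|\det'E''(h)|}}\;e^{-\frac32C_N(L^d-\norm h_{L^2}^2)},\\
\Lambda_\beta=\begin{cases}
1,&L<2\pi,\\
\beta^{d/2}(2\pi)^{-d}\int_{\ker(1+\Delta)}\exp(-\frac14\norm z_{L^4}^4)\dd z,&L=2\pi,\\
d\,L\,\norm{\partial_1h}_{L^2}\sqrt{\beta/2\pi},&L>2\pi.
\end{cases}
\end{gather*}
The determinant $\det'$ omits zero eigenvalues, and $\dd z$ is the Lebesgue measure induced by the $L^2$ norm.
\end{theorem}

For $L<2\pi$ the transmission coefficient therefore tends to $\sqrt{1+\gamma^2/4}-\gamma/2$. To our knowledge, no transition frequency had been obtained for \eqref{eq:wave} with $L\ge2\pi$ and $d\ge2$. In the undamped case with $L<2\pi$ we can say much more.

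\begin{theorem}\label{thm:sharp}
Let $d\le3$, $L<2\pi$, $\gamma=0$, $0<\delta<1$ and $\epsilon>0$. Uniformly in $N$,
\[
1-C\beta^{-2+\epsilon}\le\frac{\cR(\cD'_-,\cD'_+)}{\cR_{\rm TST}}\le1 .
\]
\end{theorem}

Thus the first formula of Theorem~\ref{thm:BL}, with its error $O(\beta^{-1})$, holds for the true transition frequency in both two and three dimensions.

The proofs use stationarity in place of a solution theory for the singular equation, such as that of \cite{BDNY}. Section~\ref{sec:saddle} identifies the saddles. Section~\ref{sec:measure} expands the Gibbs measure around a non-constant profile. In Section~\ref{sec:uv} we show that the frequencies above a power of $\beta$ exert almost no force once it is integrated in time. Section~\ref{sec:corr} then reduces the motion near the saddle to a two-dimensional system.

\subsection{Further directions}

When $\gamma=0$ and $L>2\pi$, our target sets must extend close to the saddle energy. The obstacle to smaller sets is deterministic: we do not know how close the solution comes to $\pm1$ after the undamped kink and antikink collide. We do not prove that our error terms are optimal. As in \cite{BL}, the results concern stationary frequencies of the truncated flow, and not mean hitting times.

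\subsection{Notation}

\begin{itemize}
\item $g=\beta^{-1/2}$, and $\beta$ is always large. Constants, including those implicit in $\lesssim$, do not depend on $N$ or $\beta$.
\item $\ip{f_1,f_2}=\int f_1f_2$, $\norm\cdot$ is the $L^2$ norm, and $\ip k=(1+|k|^2)^{1/2}$. The $e_k$ are the normalized exponentials and $\hat f(k)=\ip{f,e_{-k}}$.
\item $\norm\cdot_*$ is the $H^{-s_0}$ norm, with a large $s_0$ fixed in Theorem~\ref{thm:uv}. The $L^p$ norm over the probability space is $|\cdot|_p$.
\item $E'$ and $E''$ are the $L^2$ gradient and Hessian of $E$ on $H_N$, and $H_\infty=H^1$.
\item Sums over wavenumbers are estimated with the exponents of $d=3$. The bounds also hold for $d<3$, because $\mathbb Z^d\subset\mathbb Z^3$.
\end{itemize}

\section{Preliminaries}

\subsection{Expected transition frequency}

We use a smoothed form of the reactive flux formula \cite{Ch}. Let $\chi_t=1$ if the first visit to $\cD_-\cup\cD_+$ from time $t$ onwards exists and is in $\cD_+$. Otherwise let $\chi_t=0$.

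\begin{lemma}\label{lem:flux}
Let $\Theta\colon H_N\to[0,1]$ be Lipschitz, with $\Theta=0$ on $\cD_-$ and $\Theta=1$ on $\cD_+$. Then $\cR(\cD_-,\cD_+)=2\E[\ip{\nabla\Theta(u),v}\chi_0]$.
\end{lemma}
\begin{proof}
The derivative of $\Theta(u(t))$ vanishes almost everywhere on the set of visiting times. On each complementary interval $\chi_t$ is constant. The integral of $\chi_t\,\partial_t\Theta(u(t))$ over such an interval is $1$ if it leads from $\cD_-$ to $\cD_+$, and $0$ otherwise. So the integral over $[0,T]$ counts these transitions up to an error of at most $2$. The numbers of transitions in the two directions differ by at most one. Take expectations and use stationarity.
\end{proof}

\subsection{Variational formulation}

Let $A^{-1}\ge0$ be an even Fourier multiplier on $H_N$ with symbol $(1+C_L|k|^2)^{-1}+O(\ip k^{-4})$. It may vanish on finitely many modes. Put $S_0=0$, let $S_j$ project onto $|k|_\infty<2^j$ for $j\ge1$, and let $\Delta_j=S_{j+1}-S_j$. The $S_j$ are uniformly bounded on $L^p$ for $1<p<\infty$.

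For $j\le t<j+1$ set $J_t=A^{-1/2}\Delta_jP_N$. Given a Brownian motion $B$ in $H_N$ and a progressively measurable \emph{drift} $a$, define
\[
W_t=\int_0^tJ_s\dd B_s,\qquad W=W_\infty,\qquad I[a]=\int_0^\infty J_ta_t\dd t,\qquad |a|^2=\int_0^\infty\norm{a_t}^2\dd t .
\]
Then $W$ has covariance $A^{-1}$, $W_j=S_jW$, and $\ip{I[a],AI[a]}\le|a|^2$.

\begin{theorem}[Bou\'e--Dupuis, F\"ollmer; see \cite{BoD,Le,Us}]\label{thm:BD}
Let $V$ be a polynomial on $H_N$ that is bounded below. Then
\[
-\log\E e^{-V(W)}=\inf_a\E\big[V(W+I[a])+\tfrac12|a|^2\big],
\]
in any filtration for which $B$ is a Brownian motion. If $\tilde\mu$ has bounded density with respect to the law of $W$, then on some filtered space there is a drift for which $W+I[a]$ has law $\tilde\mu$ and $\frac12\E|a|^2$ is the relative entropy of $\tilde\mu$ with respect to the law of $W$.
\end{theorem}

\subsection{Wick renormalization}

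The Wick powers $\W^n_t=\wick{W_t^n}$ are martingales. Put $\Upsilon=\int_0^\infty J_t^2\W_t^3\dd t$. The letter $\Xi$ denotes a random variable $\ge1$ that depends only on the Gaussian fields. It may change from line to line and depend on indices, but each of its moments is bounded uniformly.

We call centred, jointly Gaussian and jointly translation-invariant fields \emph{free} if their Fourier coefficients have variance $\lesssim\ip k^{-2}$.

\begin{lemma}\label{lem:chaos}
Let $a,b\le3$, $2\le K\le K'$, and
\[
X=\sum\sigma(k,k')\,\wick{\textstyle\prod_{i\le a}\hat W^{(i)}(k_i)}\;\wick{\textstyle\prod_{i\le b}\hat W'^{(i)}(k'_i)} .
\]
Here the fields are free, $|\sigma|\le1$, and the sum is over $|k_i|\lesssim K'$, $|k'_i|\lesssim K$ with $\sum k_i+\sum k_i'=n$. The component of $X$ in the chaos of order $r\ge1$ is at most
\[
\Xi\,K^{(a+b-\min(r,3))/2}\log K',
\]
with a further factor $\ip n^{-1}$ if $r=1$.
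\end{lemma}
\begin{proof}
Wick's theorem gives $(a+b-r)/2$ contractions between the two groups. Each costs $\sum_{|k'|\lesssim K}\ip{k'}^{-2}\lesssim K$. The variance of what remains is bounded by the sum of $\prod\ip{k}^{-2}$ over $r$ wavenumbers adding up to $n$. This is $\ip n^{-2}$ for $r=1$ and bounded for $r=2$. For $r\ge3$, fix $r-3$ primed wavenumbers, at a total cost $K^{r-3}$. The other three contribute $(\log K')^2$ by Young's inequality in $\ell^{3/2}$. Hypercontractivity gives all moments.
\end{proof}

The Fourier coefficients of $\W^2_t$ and $\W_t^3$ have variances $\lesssim\ip k^{-1}$ and $\lesssim\ip t^2$. Hypercontractivity and Bernstein's inequality therefore give, for $n\le3$ and any $\epsilon>0$,
\begin{equation}\label{eq:sup}
\begin{gathered}
\norm{S_i\W_t^n}_{L^\infty}\le\Xi\,2^{ni/2+\epsilon t},\qquad
\norm{\W_t^n}_{L^\infty}\le\Xi\,2^{(n/2+\epsilon)t},\\
\norm{\Delta_j\Upsilon}_{L^\infty}\le\Xi\,2^{(-1/2+\epsilon)j}.
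\end{gathered}
\end{equation}
By It\^o's isometry, the contribution of scale $j$ to the mass counterterm is
\begin{equation}\label{eq:mj}
m_j(n)\coloneqq\E|\ip{\W^3_{j+1}-\W^3_j,e_n}|^2=9\int_j^{j+1}\E\norm{J_t(\W_t^2e_n)}^2\dd t .
\end{equation}
We write $m=\sum_jm_j(0)$.

\begin{lemma}\label{lem:mass}
We have $m_j(n)\lesssim\ip j^2$ and $|m_j(n)-m_j(0)|\lesssim\ip j^2\min(1,2^{-j}|n|)^{2/3}$. Moreover $C_N-\E W(0)^2$ and $m_N-m$ are bounded.
\end{lemma}
\begin{proof}
If $\mathsf G_j$ is the covariance kernel of $W_j$, then $m_j(n)=6\int(\mathsf G_{j+1}^3-\mathsf G_j^3)e^{2\pi in\cdot x/L}$. By the Hausdorff--Young inequality, $\norm{\mathsf G_j}_{L^3}\lesssim\ip j^{2/3}$ and $\norm{\mathsf G_{j+1}-\mathsf G_j}_{L^3}\lesssim1$. Shifting the symbol of $\mathsf G_{j+1}-\mathsf G_j$ by $n$, where $|n|\le2^j$, changes it by $O(2^{-2j})$ at $O(|n|2^{2j})$ boundary points and by $O(|n|2^{-3j})$ elsewhere in its support. The $\ell^{3/2}$ norm of this change is $\lesssim(2^{-j}|n|)^{2/3}$. H\"older's inequality gives the two bounds. For the last claim, note that $\norm{\mathsf G_\infty-G_N}_{L^\infty}$ and $\norm{G_N}$ are bounded.
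\end{proof}

\begin{lemma}\label{lem:prod}
For $\Gamma\in H_N$ put $Z=\Gamma-g^2\Upsilon$, $Z_j=S_jZ$ and $\sz=1+\norm\Gamma_{H^{1-\epsilon}}$. Let $n=1,2$ and $i'\le\min(i,j)$, and let $W'$ be free with frequencies $\lesssim2^j$. Then
\begin{align}
\norm{\Delta_jZ}_{L^3}&\le\Xi\,2^{(-1/2+\epsilon)j}\sz,\qquad\norm{Z_j}_{L^6}\le\Xi\,2^{\epsilon j}\sz,\label{eq:p0}\\
\norm{S_i(W_jZ_j^n)}&\le\Xi\,2^{i/2+C\epsilon j}\sz^n,\label{eq:p1}\\
\norm{S_i(\W^2_j(Z_j-Z_{i'}))}&\le\Xi\,2^{i-i'/2+C\epsilon j}\sz,\label{eq:p2}\\
|\ip{W'\Delta_jZ,f_1f_2}|&\le\Xi\,2^{-cj}\big(\norm{f_1}_{H^{1/4}}\norm{f_2}_{H^{1/4}}+\norm\Gamma_{H^{3/4}}\norm{f_1f_2}\big).\label{eq:p3}
\end{align}
On the left, $W$ may be replaced by another free field with the same law, and $Z$ by its image under a multiplier bounded by $1$.
\end{lemma}
\begin{proof}
The first line follows from \eqref{eq:sup} and Sobolev embedding. For the next two, write $Z_j=\sum_{\ell<j}\Delta_\ell Z$ and $Z_j^2=\sum_{\ell<j}\Delta_\ell Z\,(Z_\ell+Z_{\ell+1})$. In the $\ell$th term only the frequencies $\lesssim2^{\max(i,\ell)}$ of $W_j$ or $\W_j^2$ matter. Then \eqref{eq:sup} and \eqref{eq:p0} give \eqref{eq:p1} and the terms $\ell\le i$ of \eqref{eq:p2}. For $\ell>i$ we use $\norm{\Delta_\ell\Gamma}\lesssim2^{-(1-\epsilon)\ell}\sz$. By Lemma~\ref{lem:chaos}, the $k$th Fourier coefficient of $\W^2_j\Delta_\ell\Upsilon$ is at most $\Xi\ip j(\ip k^{-1}+2^{-\ell})$, so this part contributes $\Xi\ip j2^{i/2}$.

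In \eqref{eq:p3} the part with $\Gamma$ follows from \eqref{eq:sup}. The field $W'\Delta_j\Upsilon$ is bounded by $\Xi2^{2\epsilon j}$. It has no component in the chaos of order $0$, so its Fourier coefficients are at most $\Xi\ip j2^{-j}$. Cutting $f_1,f_2$ at frequency $2^{j/10}$ changes their product by $2^{-j/40}\norm{f_1}_{H^{1/4}}\norm{f_2}_{H^{1/4}}$ in $L^1$. The cut product involves only $O(2^{3j/10})$ coefficients. None of these arguments is affected by the stated replacements.
\end{proof}

\section{The saddles}\label{sec:saddle}

\subsection{The lowest saddles are planar}

Suppose $L\le2\pi$. Testing $E'(u)=0$ with $u-\bar u$ and using Poincar\'e's inequality shows that the only critical points are $0$ and $\pm1$, for every $N\le\infty$. For larger tori we need the following auxiliary fact.

\begin{lemma}\label{lem:planar}
Let $L>2\pi$. Among the solutions of $\Delta u=u^3-u$ on $\Tor^d$ other than $\pm1$, those of least energy are $h_\infty$ and its images under translations and permutations of the coordinates.
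\end{lemma}

The proof uses an integrated form of Modica's gradient estimate \cite{Mo}. Every solution other than $\pm1$ has $|u|<1$. Put $f(u)=u^3-u$ and
\[
r=u\sqrt{1-u^2/2},\qquad X=|\nabla u|^2+r^2 .
\]
With $c_n=4^{-n}\binom{2n}n$, one has $\dd u/\dd r=j(r)\coloneqq\sum2^nc_{2n}r^{2n}$. Let $p_n=2^nc_{2n}c_n$ and $\theta_n=c_{n+1}/c_n=(2n+1)/(2n+2)$. Along a one-dimensional periodic solution $X$ is a constant $x\in(0,\frac12)$. The period is $2\pi T(x)$ and the average of $r^2$ is $a(x)$, where
\[
T(x)=\sum p_nx^n,\qquad a(x)=\frac x{T(x)}\sum\theta_np_nx^n .
\]
Write $\av$ for the average over $\Tor^d$.

\begin{lemma}\label{lem:modica}
The series $a(x)=\frac x2+\frac3{32}x^2+\dots$ has nonnegative coefficients. Every solution other than $\pm1$ satisfies $X<\frac12$ and $\av r^2\ge a(\av X)$. Equality forces $X$ to be constant.
\end{lemma}
\begin{proof}
We have $\nabla X=2\nabla^2u\nabla u-2f\nabla u$ and $\Delta X=2|\nabla^2u|^2-2f^2$. Hence
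\begin{equation}\label{eq:bochner}
|\nabla u|^2\Delta X\ge\tfrac12|\nabla X|^2+2f\,\nabla u\cdot\nabla X .
\end{equation}
By the strong maximum principle $X$ attains its maximum at a critical point of $u$. Thus $X<\frac12$.

\emph{A positive series.} For $r^2\le x<\frac12$ define $\Phi(r,x)$ by
\[
\sqrt{x-r^2}\,\Phi=\int_0^r\frac{(a(x)-\rho^2)j(\rho)}{\sqrt{x-\rho^2}}\dd\rho .
\]
The derivative of $r^{2i+1}\sqrt{x-r^2}/((2i+1)c_i)$ is $(xr^{2i}/c_i-r^{2i+2}/c_{i+1})/\sqrt{x-r^2}$. Telescoping gives
\[
\Phi=\sum_{i\ge0}\frac{r^{2i+1}B_i(x)}{(2i+1)c_i},\qquad
x^iB_i=\sum_{n\ge i}\theta_np_nx^n-H_i\sum_{n\ge0}\theta_np_nx^n,
\]
where $H_i=T^{-1}\sum_{n>i}p_nx^n$.

Since $\theta_n$ increases, $(p_n)$ is log-convex. Kaluza's theorem \cite{Ka} says that for such a sequence with $p_0=1$, we have $1/T=1-\sum_{\ell\ge1}t_\ell x^\ell$ with $t_\ell\ge0$. So $p_n=\sum_\ell t_\ell p_{n-\ell}$, and for $n>i$ the $n$th coefficient of $H_i$ is $H_{i,n}=\sum_{n-\ell\le i}t_\ell p_{n-\ell}\ge0$. For $n>i$ we also have $p_n=\sum_\ell H_{i,\ell}p_{n-\ell}$. The $n$th coefficient of $x^iB_i$ is therefore
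\[
\sum_\ell H_{i,\ell}\,p_{n-\ell}(\theta_n-\theta_{n-\ell})\ge0 .
\]
Thus $\Phi$ and $a=xB_0$ have nonnegative coefficients.

\emph{Integration by parts.} The function $\Psi_0=j\Phi_x/(2r)$ is a series in $(s,x)$, $s=r^2$, with nonnegative coefficients. So is
\[
\Psi(s,x)=\int_0^1t\,\Psi_0((1-t)x+ts,x)\dd t,
\]
which solves $(x-s)\Psi_s-2\Psi=-\Psi_0$. Evaluate these functions at $(r(u),X)$. Since $f=-r/j$, we find
\[
|\nabla u|^2\Psi_u+4f\Psi=-\Phi_x,\qquad
\operatorname{div}(\Phi\nabla u)=a(X)-r^2+\Phi_x\nabla u\cdot\nabla X .
\]
Multiply \eqref{eq:bochner} by $\Psi$ and integrate by parts, using $|\nabla u|^2=X-r^2$. This yields
\[
\int(r^2-a(X))=\int\Phi_x\nabla u\cdot\nabla X\ge\int\big(\tfrac32\Psi+|\nabla u|^2\Psi_x\big)|\nabla X|^2\ge0 .
\]
Jensen's inequality for the strictly convex function $a$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:planar}]
Write the least energy as $L^d(\frac14-D(L))$. It is attained and positive by elliptic compactness, and $D(2\pi)=0$. We first recall why it is the mountain pass level; compare \cite{GG}. Below this level the heat flow converges to $\pm1$, and both basins are open. So every path from $-1$ to $1$ reaches the level. Let $u$ be a least-energy solution. Its Hessian has a positive ground state $e$ with negative eigenvalue, because either $u=0$ or some $\partial_iu$ is a sign-changing null vector. For small $t>0$, the function $u\pm te$ has lower energy and flows to $\pm1$ by the comparison principle. This gives a path from $-1$ to $1$ on which the energy is maximal only at $u$.

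Rescale this path to side length $L'$. It follows that $D$ is locally Lipschitz and that
\[
D(L')\ge D(L)+\av|\nabla u|^2\,\frac{L'-L}L-o(|L'-L|).
\]
Hence $LD'(L)=\av|\nabla u|^2$ wherever $D$ is differentiable.

The function $b(x)=a(x)-x/2$ maps $[0,\frac12)$ increasingly onto $[0,\frac14)$. From the definitions,
\[
D(L)=\av r^2-\tfrac12\av X=\tfrac12\av X-\av|\nabla u|^2 .
\]
Lemma~\ref{lem:modica} gives $D\ge b(\av X)$, that is,
\begin{equation}\label{eq:K}
\av|\nabla u|^2\le\tfrac12b^{-1}(D)-D .
\end{equation}
Let $D_1(L)=b(T^{-1}(L/2\pi))$ be the value corresponding to $h_\infty$. It satisfies $LD_1'=\av|\nabla h_\infty|^2=\frac12b^{-1}(D_1)-D_1$. Define $\ell(L)\ge L$ by $D(L)=D_1(\ell(L))$. Then \eqref{eq:K} says that $\ell'/\ell\le1/L$ almost everywhere, and $\ell(2\pi)=2\pi$. So $\ell(L)=L$ and $D=D_1$.

Now $D$ is differentiable, so every least-energy solution gives equality in \eqref{eq:K}. Hence $X\equiv T^{-1}(L/2\pi)$. The formulas for $\nabla X$ and $\Delta X$ then give $\nabla^2u=f\,n\otimes n$ with $n=\nabla u/|\nabla u|$, so $n$ is locally constant. By analyticity $u$ is a function of $n\cdot x$, with minimal period $L$. Periodicity on $\Tor^d$ forces $n\in\mathbb Z^d$.
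\end{proof}

On functions of $x_1$, the Hessian at $h_\infty$ is a Lam\'e operator; see \cite{BG09}. Its ground state is $1-(1+\mathsf m-\sqrt{1-\mathsf m+\mathsf m^2})\operatorname{sn}^2$, with eigenvalue $-\lambda_\infty$ given below. The next two eigenfunctions are $\operatorname{cn}\operatorname{dn}$ and $\operatorname{sn}\operatorname{dn}$, with eigenvalues $0$ and $3\mathsf m/(1+\mathsf m)$. Since $\mathsf K(\mathsf m)<\frac\pi2(1-\mathsf m)^{-1/2}$,
\[
\lambda_\infty=\frac{2\sqrt{1-\mathsf m+\mathsf m^2}}{1+\mathsf m}-1\le\frac{1-\mathsf m}{1+\mathsf m}<C_L .
\]
So all transversal modes are stable. On $\Tor^d$ the Hessian has one negative eigenvalue, and its kernel is spanned by $\partial_1h_\infty$. The implicit function theorem on even functions of $x_1$ now produces $h$ for large $N$, and $h\to h_\infty$ in $C^\infty$.

\subsection{The unstable coordinate}

Let $\cS$ be the orbit of $h$ under translations and permutations. It is a point if $L\le2\pi$, and a union of $d$ circles otherwise. In a small $\norm\cdot_*$-neighbourhood of $\cS$, the implicit function theorem gives a point $h(u)\in\cS$ with $u-h(u)$ orthogonal to $\cS$. Let $e(u)$ be the normalized ground state at $h(u)$, with positive mean, and put
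\begin{equation}\label{eq:q}
q(u)=\ip{u-h(u),e(u)}.
\end{equation}
These maps are smooth in $\norm\cdot_*$, uniformly in $N$. For $L\le2\pi$ we simply have $e=L^{-d/2}$ and $q(u)=\ip{u,e}$.

\begin{lemma}\label{lem:q}
There are $N_0$ and $\rho_1,c>0$ such that the following holds for $N_0\le N\le\infty$. There is a globally defined function $q$, uniformly Lipschitz in $\norm\cdot_*$ and given by \eqref{eq:q} within distance $\rho_1$ of $\cS$, and:
\begin{enumerate}
\item[(a)] The only critical points with $E\le E_*$ are $\pm1$ and the points of $\cS$.
\item[(b)] If $y\in H_N$, $E(y)\le E_*+c$ and $|q(y)|\le c$, then $\dist_*(y,\cS)<\rho_1/2$ and
\begin{equation}\label{eq:coer}
E(y)-E_*+\tfrac34\lambda q(y)^2\ge c\dist_{H^1}(y,\cS)^{2/\kappa}.
\end{equation}
\item[(c)] For small $\delta$, and after increasing $N_0$ depending on $E_0$, the function $\pm q$ is bounded below by a positive constant on $\cD_\pm$.
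\end{enumerate}
If $L\le2\pi$, then $N_0=1$ throughout.
\end{lemma}
\begin{proof}
For $L\le2\pi$ the left side of \eqref{eq:coer} equals
\begin{equation}\label{eq:coer0}
\tfrac12\big(\norm{\nabla y}^2-\norm{y-\bar y}^2\big)+\tfrac14q(y)^2+\tfrac14\norm y_{L^4}^4 .
\end{equation}
This gives (b). It also shows that $q$ keeps its sign along the heat flow below the level $E_*$, which gives (c).

Let $L>2\pi$. Part (a) follows from Lemma~\ref{lem:planar}, compactness of critical points as $N\to\infty$, and the nondegeneracy above. If $E(y)\le E_*+1$ and $\dist_*(y,\cS)\le3\rho_1$, then $z=y-h(y)$ is small in $L^3$ by interpolation. Moreover
\[
E(y)-E_*\ge\tfrac12\ip{z,E''(h(y))z}-C\norm z_{L^3}\norm z_{H^1}^2 .
\]
This proves \eqref{eq:coer} for such $y$, with $q$ given by \eqref{eq:q}.

Take $N=\infty$ for the moment. The set $\Sigma=\{E\le E_*\}$ is compact in $\norm\cdot_*$. By parabolic smoothing, $\Sigma\setminus\cS$ is the union of two relatively open sets, attracted to $\pm1$ by the heat flow. Adding $\cS$ to each gives compact sets $\Sigma_\pm$. Let $y\in\Sigma\setminus\cS$ be near $\cS$. Then $0<\norm z_{H^1}\lesssim|q(y)|$. Near $h(y)$ the energy is convex in the directions orthogonal to $e$ and to $\cS$. So the segment from $y$ to $h(y)+q(y)e(y)$ stays in $\Sigma\setminus\cS$, and $y$ is attracted to the sign of $q(y)$.

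For any large $N$, interpolate between \eqref{eq:q} and $\dist_*(\cdot,\Sigma_-)-\dist_*(\cdot,\Sigma_+)$, with a Lipschitz cutoff between the distances $\rho_1$ and $2\rho_1$ from $\cS$. These functions converge uniformly as $N\to\infty$. The limit has strict sign $\pm$ on $\Sigma_\pm$ away from the saddles. Compactness now gives (c) and the first claim of (b).
\end{proof}

\section{The invariant measure}\label{sec:measure}

\subsection{Expansion around a profile}

Let $y\in H_N$ range over a bounded subset of $C^1$. With Wick powers relative to $A^{-1}$, put
\[
V_y(\psi)=\int\tfrac32y^2\wick{\psi^2}+gy\wick{\psi^3}+\tfrac14g^2\wick{\psi^4}+\tfrac12(g^2m+b)\wick{(y+g\psi)^2}\dd x,
\]
where $b=-3(C_N-\E W(0)^2)+g^2(m_N-m)$ is bounded. The following change of drift adapts that of Barashkov and Gubinelli \cite{BaG}; see also \cite[Section~5]{BL}. What matters for us is that the divergent constant does not depend on $y$.

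Take a drift $a$ such that $Z=I[a]$ satisfies $\E(|a|^2+\norm Z^4)<\infty$. Set $\Gamma=Z+g^2\Upsilon$, $w=y+gZ$, $w_j=y+gZ_j$, and
\[
f_t=J_t(g^2\W^3_t+3g\W_t^2w_j)\quad(j\le t<j+1),\qquad l=a+f .
\]
We also write
\[
Y^4=1+g^2\norm Z_{L^4}^4+|l|^2,\qquad
\mathcal U(Z)=\int\tfrac32y^2Z^2+gyZ^3+\tfrac14g^2Z^4 .
\]
The functional $\mathcal U$ is convex, and $\mathcal U(Z)\ge\frac1{12}g^2\norm Z^4_{L^4}$.

\begin{theorem}\label{thm:var}
There is a constant $\mathsf c=\mathsf c(N,g,A)$, independent of $y$ and $a$, such that
\begin{multline*}
\E\big[V_y(W+Z)+\tfrac12|a|^2\big]\\
=\mathsf c+\tfrac b2\norm y^2+\E\big[3\ip{y^2W,I[l]}+\mathcal U(Z)+\tfrac12|l|^2\big]+O(g^{1-\epsilon}\E Y^4).
\end{multline*}
Moreover $\norm{Z-I[l]}_{L^3}\le g\,\Xi Y$ and $\sz\le\Xi Y^2$.
\end{theorem}
\begin{proof}
By \eqref{eq:sup} we have $\norm{\Delta_j(\Gamma-I[l])}\le g\,\Xi\,2^{-(1-\epsilon/2)j}\norm{w_j}$. Since $\norm Z\lesssim g^{-1/2}Y$, this gives $\norm{\Gamma-I[l]}_{H^{1-\epsilon}}\le g\,\Xi Y$ and the last two claims. Interpolation with $L^2$ gives $\norm\Gamma_{H^{3/4}}\le\Xi g^{-\epsilon/2}Y^{2-\epsilon}$. So any term bounded by
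\begin{equation}\label{eq:adm}
g\,\Xi\,(1+\norm\Gamma_{H^{3/4}}^2)+g^2\,\Xi\,\norm\Gamma_{H^{3/4}}\norm Z_{L^4}^2
\end{equation}
has expectation $O(g^{1-\epsilon}\E Y^4)$. We call such terms admissible. Note that $\norm Z_{H^{1/4}}\le\Xi+\norm\Gamma_{H^{3/4}}$.

By the binomial formula, $V_y(W+Z)$ has the same expectation as
\begin{multline*}
\mathcal U(Z)+3\ip{y^2W,Z}+\ip{W,3gyZ^2+g^2Z^3}\\
+\tfrac32\ip{\W^2,w^2-y^2}+g^2\ip{\W^3,Z}+\tfrac12(g^2m+b)(\norm w^2+2g\ip{W,w}).
\end{multline*}
In the second term $Z$ may be replaced by $I[l]$, because $\E\ip{y^2W,\Upsilon}=0$. For the same reason, the terms with $b$ give $\frac b2\norm y^2$ up to admissible ones.

\emph{The term linear in $W$.} Telescope in $j$. Since $Z_{j+1}$ is measurable at time $j+1$, the third term has the expectation of
\[
\sum_j\big\langle W_{j+1}\Delta_jZ,\ 3gy(Z_j+Z_{j+1})+g^2(Z_j^2+Z_jZ_{j+1}+Z_{j+1}^2)\big\rangle .
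\]
This is admissible by \eqref{eq:p3}.

\emph{The terms with $\W^2$ and $\W^3$.} By telescoping and the martingale property, they have the expectation of
\[
\int_0^\infty\ip{f_t,a_t}\dd t+\tfrac32g^2\sum_j\ip{\W^2_{j+1},(\Delta_jZ)^2}.
\]
In the sum, the part with $(\Delta_j\Upsilon)^2$ goes into $\mathsf c$, and the rest is admissible by \eqref{eq:sup}. The integral and $\frac12|a|^2$ add up to $\frac12|l|^2-\frac12|f|^2$. The part of $|f|^2$ containing only $\W^3$ goes into $\mathsf c$. Together with the terms containing $m$, what remains is
\begin{equation}\label{eq:rem}
g^3\sum_j\big(m_j(0)\ip{W,w}-\ip{\rho_j,w_j}\big)+\tfrac12g^2\sum_j\big(m_j(0)\norm w^2-\ip{w_j,Q_jw_j}\big),
\end{equation}
where
\[
\rho_j=3\int_j^{j+1}\W_t^2J_t^2\W_t^3\dd t,\qquad
\ip{z,Q_jz}=9\int_j^{j+1}\norm{J_t(\W_t^2z)}^2\dd t .
\]

\emph{The first sum in \eqref{eq:rem}.} The profile $y$ contributes zero expectation. This leaves $g^4\sum_j\ip{m_j(0)W-S_j\rho_j,Z}$, whose part with $\Upsilon$ goes into $\mathsf c$. For $n$ in the range of $S_j$, the first-chaos component of $\hat\rho_j(n)$ is $m_j(n)\hat W(n)$ by \eqref{eq:mj}. The other components are at most $\Xi\ip j2^{-j}$ by Lemma~\ref{lem:chaos}. With Lemma~\ref{lem:mass} we obtain $\norm{m_j(0)W-S_j\rho_j}_{H^{-3/4}}\le\Xi2^{-cj}$. So the part with $\Gamma$ is admissible.

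\emph{The second sum.} By \eqref{eq:sup}, $Q_j$ has norm at most $\Xi2^{2\epsilon j}$ on $L^2$. Cutting $w$ and $w_j$ at frequency $2^{j/10}$ thus costs $\Xi2^{-cj}\norm w_{H^{1/4}}^2$, up to an admissible term. By \eqref{eq:mj}, $\E Q_j$ is the multiplier $m_j(n)$. By Lemma~\ref{lem:chaos}, the matrix entries of $Q_j-\E Q_j$ are at most $\Xi\ip j2^{-j}$. On the $O(2^{3j/10})$ remaining modes, $Q_j-m_j(0)$ therefore has norm at most $\Xi2^{-cj}$. So this sum is admissible too.
\end{proof}

We will also prescribe $l$. Since $f_t$ depends only on the earlier scales of $Z$, the equation $a=l-f$ can be solved recursively. With $\zeta_j=C2^{-2j}\int_j^{j+1}\norm{\W_t^2}_{L^\infty}\dd t$, we have
\[
\norm{Z_{j+1}}\le(1+g^2\zeta_j)\norm{Z_j}+g\zeta_j\norm y+\norm{\Delta_j(I[l]-g^2\Upsilon)}.
\]
Hypercontractivity gives $|\sum_j\zeta_j|_p\lesssim p$, so any fixed moment of $\exp(g^2\sum\zeta_j)$ is bounded for small $g$. Together with the bound on $\Delta_j(\Gamma-I[l])$, this gives
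\begin{equation}\label{eq:presc}
\E Y^4\lesssim1+\E|l|^{C}.
\end{equation}

\begin{corollary}\label{cor:cond}
\begin{enumerate}
\item[(a)] Let an event $\mathcal A$ have probability at least $e^{-s}$ under the measure proportional to $e^{-V_y}\operatorname{Law}(W)$. Then there is a drift with $W+Z\in\mathcal A$ almost surely and $\E[\frac1{16}g^2\norm Z_{L^4}^4+\frac14|l|^2]\le s+C$.
\item[(b)] Let $A=1-\Delta$ and $y=0$. The same holds for the law of $\phi=u/g$ under $\mu$, with the bound $\E Y^4\lesssim\beta+s$. In particular, if $|X(W+Z)|\le\Xi\sz^n$ for all $\Gamma$, then $|X(\phi)|_p\lesssim(\beta p)^{n/2}$ for all $p\ge2$.
\end{enumerate}
\end{corollary}
\begin{proof}
The measure conditioned on $\mathcal A$ has relative entropy at most $s$ with respect to the unconditioned one. For the drift of Theorem~\ref{thm:BD}, this entropy equals
\[
\E[V_y(W+Z)+\tfrac12|a|^2]+\log\E e^{-V_y(W)}.
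\]
Taking $l=0$ shows that $\log\E e^{-V_y}\ge-\mathsf c-C$. Theorem~\ref{thm:var} now gives (a).

In (b) the potential is $V_0-\int\wick{\phi^2}$. The new term has expectation $-\E[2\ip{W,\Gamma}+\norm Z^2]$. This is at least $-C\beta-\frac1{32}\E Y^4$, and it is bounded when $l=0$. Finally, with positive probability $\Xi\lesssim1$ and $\sz\lesssim(\beta+s)^{1/2}$. So the event $|X|>C(\beta+s)^{n/2}$ has probability less than $e^{-s}$.
\end{proof}

\begin{corollary}\label{cor:lap}
Let $\mathcal Q(\psi)=\vartheta(z_0+\ip{\psi,e})^2$, where $z_0\in\mathbb R$, and $\vartheta\ge0$ and $\norm e_{H^1}$ are bounded. Then
\[
\log\E e^{-\mathcal Q(W)-V_y(W)}=-\mathsf c-\tfrac b2\norm y^2+\log\E e^{-\mathcal Q(W)-\frac32\ip{y^2,\W^2}}+O(g^{1-\epsilon}\ip{z_0}^C).
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:BD}, the logarithm on the right is minus the minimum of
\[
\mathcal G(l)=\E\big[\mathcal Q(W+I[l])+3\ip{y^2W,I[l]}+\tfrac32\norm{yI[l]}^2+\tfrac12|l|^2\big].
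\]
Projecting $l$ onto the chaoses of order at most one preserves adaptedness and does not increase $\mathcal G$. So the minimizer $l_*$ is Gaussian, and all moments of $|l_*|/\ip{z_0}$ are bounded. Prescribing $l=l_*$ and using \eqref{eq:presc} gives the lower bound.

For the upper bound take the optimal drift for $\mathcal Q+V_y$. By the lower bound and coercivity, it has $\E Y^4\lesssim\ip{z_0}^C$. In Theorem~\ref{thm:var}, bound the convex functions $\mathcal Q(W+Z)$, $\mathcal U(Z)$ and $|l|^2$ from below by their tangents at $I[l_*]$ and $l_*$. The result is affine in $Z$. Replace $Z$ by $I[l]$, and drop the cubic and quartic parts of $\mathcal U$ and of its derivative at $I[l_*]$. This costs $O(g\ip{z_0}^C)$. What remains is $\mathcal G(l_*)+\mathcal G'(l_*)(l-l_*)=\mathcal G(l_*)$.
\end{proof}

\subsection{Conditioning on the low modes}

Fix a large $M$, and let $P$ project onto the modes of $H_N$ with $C_L|k|^2-1<M$. Let $A=-\Delta-1$ on the other modes, and $A^{-1}=0$ on the range of $P$. On each fibre $\{Pu=x\}$ the energy is uniformly convex. Call its minimizer $y=y(x)$. By elliptic regularity and the implicit function theorem, $x\mapsto y$ is smooth with values in every $C^n$, uniformly in $N$ on bounded sets. As $y(0)=0$, we have $\norm y_{C^n}\lesssim\norm y_{H^1}$ there.

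Write $u=y+g\psi$ with $P\psi=0$. Up to a constant, the exponent of $\mu$ is
\[
-\beta E(y)-\tfrac12\ip{\psi,A\psi}-V_y(\psi).
\]
By Corollary~\ref{cor:cond}(b), $x$ lies in a fixed bounded set except with probability $e^{-\beta(E_*+1)}$. By Corollary~\ref{cor:lap}, its density on this set is proportional to
\begin{equation}\label{eq:dens}
\mathsf D(x)e^{-\beta E(y)}(1+O(g^{1-\epsilon})),\qquad
\mathsf D(x)=\frac{e^{\frac32(C_N-\E W(0)^2)\norm y^2}}{\det_2(1+3A^{-1/2}y^2A^{-1/2})^{1/2}} .
\end{equation}
Here $\det_2$ is the Carleman--Fredholm determinant. As $A^{-1}$ is Hilbert--Schmidt uniformly in $N$, the function $\log\mathsf D$ is uniformly smooth. In particular the density of $x$ is at most $\beta^Ce^{-\beta E(y)}$.

\section{Averaging of the high frequencies}\label{sec:uv}

In three dimensions each Fourier coefficient of $\W^3$ has variance of order $\log N$. So the force cannot be estimated at a fixed time. We integrate it in time, one scale after another, by a normal form transformation. This is similar in spirit to the second-order Boltzmann--Gibbs principle of \cite{GJ}.

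In this section $A=1-\Delta$ and $\omega=A^{1/2}$. With a Brownian motion $\mathsf B$ in $H_N$, the fields $\phi=u/g$ and $\pi=v/g$ satisfy
\[
\dd\phi=\pi\dd t,\qquad\dd\pi=-(A\phi+\cN(\phi)+\gamma\pi)\dd t+\sqrt{2\gamma}\dd\mathsf B,
\]
where $\cN(\phi)=g^2P_N\wick{\phi^3}+(g^4m+g^2b-2)\phi$. Put $\phi_j=S_j\phi$, regard $m_i$ as a multiplier, and define
\[
\cN_j(\phi)=g^2P_N\wick{\phi_j^3}+\Big(g^4m-g^4\sum_{i\ge j}m_i+g^2b-2\Big)\phi,\qquad
r_j(t)=\int_0^t(\cN-\cN_j)(\phi)\dd s .
\]
The Wick constant in $\wick{\phi_j^3}$ is that of $W_j$. By Lemma~\ref{lem:mass},
\begin{equation}\label{eq:mult}
\Big|m-\sum_{i\ge j}m_i(k)\Big|\lesssim(\ip j+\log\ip k)^3 .
\end{equation}

\begin{theorem}\label{thm:uv}
There are $s_0,c,C>0$ such that $\big|\norm{r_j(t)}_*\big|_p\lesssim2^{-cj}$ whenever $t\le1$, $p\ge2$ and $2^j\ge(\beta p)^C$.
\end{theorem}

\subsection{A single scale}

Let $K=2^j$, $\theta=1/100$, $\tau=K^{\theta-1}$ and $|k|\le K^\theta$. The $k$th Fourier coefficient of $\cN_{j+1}-\cN_j$ is $g^2(D+g^2m_j(k)\hat\phi(k))$, where
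\[
D(\phi)=\ip{\wick{\phi_{j+1}^3}-\wick{\phi_j^3},e_{-k}} .
\]
Let $\phi^t=\cos(t\omega)\phi+\omega^{-1}\sin(t\omega)\pi$ be the linear flow and $\mathcal L_0$ its generator. Put
\[
\bar D=\frac1{2\tau}\int_{-\tau}^\tau D(\phi^t)\dd t,\qquad
G=\frac12\int_{-\tau}^\tau\operatorname{sgn}(t)\Big(1-\frac{|t|}\tau\Big)D(\phi^t)\dd t .
\]
Then $\mathcal L_0G=\bar D-D$. Finally fix an integer $R\ge2$, and let $j'=Rj$ and $X=\ip{\cN_{j'}(\phi),\nabla_\pi G}$.

\begin{lemma}\label{lem:scale}
There are $c_0,C>0$, independent of $R$, such that in equilibrium
\[
|G|_p+\big|\norm{\nabla_\pi G}\big|_p+|\bar D|_p+|X-g^2m_j(k)\hat\phi(k)|_p\lesssim_R(\beta p\ip k)^CK^{-c_0}.
\]
Moreover $\big|\norm{S_{j+1}\cN_{j'}}\big|_p\lesssim_R(\beta p)^CK^2$.
\end{lemma}
\begin{proof}
The quantities are polynomials in the independent white noise $\pi$. By hypercontractivity in $\pi$ and Corollary~\ref{cor:cond}(b), it suffices to bound them at $\phi=W+Z$. We write $\preceq$ for bounds up to a factor $\Xi\sz^5\ip k^CK^{CR\epsilon}$, where $\epsilon$ is chosen small depending on $R$. We have $\phi^t=W^t+Z^t$, where $W^t$ is free with the law of $W$ and $Z^t=\cos(t\omega)Z$. So \eqref{eq:sup} and Lemma~\ref{lem:prod} apply. They give $|D(\phi^t)|\preceq1$, $\norm{\wick{(\phi_j^t)^2}}\preceq K$, and the last claim of the lemma. Since $\omega^{-1}\sin(t\omega)$ has norm at most $\tau$, it follows that $|G|\preceq\tau$ and $\norm{\nabla_\pi G}\preceq\tau^2K$.

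\emph{Resonances.} Let $\Omega=\min|\omega_{k_1}\pm\omega_{k_2}\pm\omega_{k_3}|$. We claim that
\begin{equation}\label{eq:res}
\mathsf S\coloneqq\sum_{\substack{k_1+k_2+k_3=k\\ \max|k_i|\simeq K}}\frac{\min(1,1/(\tau\Omega))}{\ip{k_1}^2\ip{k_2}^2\ip{k_3}^2}\lesssim K^{-\theta/8}.
\end{equation}
Let $k_1$ be the smallest wavenumber, so that the other two have size $K$. The terms with $|k_1|\le K^{1-\theta/8}$ contribute $K^{-\theta/8}$. Those with $\Omega\ge K^{1-\theta/2}$ contribute $K^{-\theta/2}$. For the rest, Heron's formula gives $|k_1\times k_2|^2\lesssim K^{4-\theta/2}$. So $k_2$ lies within $O(K^{1-\theta/8})$ of the line spanned by $k_1$. There are $O(K^{3-\theta/4})$ such $k_2$, and these terms contribute $K^{-\theta/4}$.

\emph{The average $\bar D$.} Expand in powers of $Z$. The cubic term contains a factor $\Delta_jZ^t$, so it is $\preceq K^{-1/2}$. In the quadratic term one factor of $Z^t$ has frequency $\gtrsim K$, because $|k|\ll K$. So this term is a sum of boundedly many expressions of the form \eqref{eq:p3}, and it is $\preceq K^{-c}$.

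For the other two terms, split $W^t$ and $\cos(t\omega)$ into the parts with $e^{\pm it\omega}$. The time average then produces the numerator in \eqref{eq:res}. Thus the term without $Z$ has variance $\lesssim\mathsf S$. The linear term is $\ip{Q,Z}$, where $Q$ is in the second chaos, has frequencies $\lesssim K$, and satisfies $\E\norm Q_{H^{-1}}^2\lesssim\mathsf S$. Hence $|\ip{Q,\Gamma}|\preceq\mathsf S^{1/2}$ and $|\ip{Q,\Delta_i\Upsilon}|\preceq2^i\mathsf S^{1/2}$. We use the latter bound for $2^i\le K^{\theta/32}$. For larger $i$, the chaos components of $\ip{Q,\Delta_i\Upsilon}$ of order $3$ and $5$ are $\preceq2^{-i}$ by Lemma~\ref{lem:chaos}. In the component of order $1$ both factors of $Q$ are contracted, so it is $\preceq\mathsf S$. Altogether $|\bar D|\preceq K^{-c}$.

\emph{The term $X$.} Let $Z^\flat=Z_{\lceil j/10\rceil}$. Lemma~\ref{lem:prod} gives, for $i=j,j+1$,
\begin{gather*}
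\norm{S_{j+1}(\cN_{j'}-g^2P_N\W^3_{j'}-3g^2P_N(\W_{j'}^2Z^\flat))}\preceq K^{1-1/20},\\
\norm{\wick{(\phi_i^t)^2}-\wick{(W_i^t)^2}-2W_i^t\cos(t\omega)Z^\flat}\preceq K^{1/2-1/20}.
\end{gather*}
The two subtracted terms have sizes $K^{3/2}$ and $K$ in the first line, and $K$ and $K^{1/2}$ in the second. Let $X_0(\phi,\pi)=g^2\ip{\wick{\phi_{j'}^3},\nabla_\pi G}$. Multiplying out, we obtain
\[
|X-X_0(W,\pi)-\ip{\nabla_\phi X_0(W,\pi),Z^\flat}|\preceq\tau^2K^{2-1/20}=K^{-3/100}.
\]
The polynomial $X_0$ is odd, and it is even in $\pi$. By Gaussian integration by parts and translation invariance, its first-chaos component is therefore $\ell\,\hat W(k)$, where $\E\nabla_\phi X_0=\ell e_{-k}$. By Lemma~\ref{lem:chaos}, the higher components of $X_0$ are $\preceq\tau^2K$, and so are the Fourier coefficients of $\nabla_\phi X_0-\E\nabla_\phi X_0$. As $Z^\flat$ has $O(K^{3/10})$ modes, we conclude that $|X-\ell\hat\phi(k)|\preceq K^{-c}$.

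It remains to compute $\ell$. Put $H=\ip{\W^3_{j'},e_k}$. When the derivative $\nabla_\phi$ falls on $\nabla_\pi G$, the result is linear and hence orthogonal to $\W^3_{j'}$. For the other term, integrate by parts in $\pi$ and use the antisymmetry of $\mathcal L_0$ under the Gaussian measure:
\[
g^{-2}\ell=\E\ip{\nabla_\phi H,\nabla_\pi G}=\E[(\mathcal L_0H)G]=\E[H(D-\bar D)]=m_j(k)+O(j'\mathsf S^{1/2}).
\]
The last step uses \eqref{eq:mj} and the martingale property.
\end{proof}

\subsection{Induction over scales}

\begin{proof}[Proof of Theorem~\ref{thm:uv}]
Fix $\delta_0\le\theta$ so small that $(\beta p\ip k)^Cp^2\lesssim K^{c_0/4}$ whenever $\beta,p,|k|\le K^{\delta_0}$. We claim that in this range, for $t\le1$,
\begin{equation}\label{eq:ind}
\Big|\int_0^t(\cN_{j+1}-\cN_j)^\wedge(k)\dd s\Big|_p\le K^{-c_0/2}.
\end{equation}
The left side vanishes if $K>N$. Assume the claim for all larger $j$, and take $R\ge2/\delta_0$. Summing over the scales from $j'$ onwards gives $|\hat r_{j'}(t,n)|_{6p}\lesssim K^{-c_0R/2}$ for $|n|_\infty<2K$.

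The process $\tilde\pi=\pi+r_{j'}$ satisfies
\[
\dd\tilde\pi=-(A\phi+\cN_{j'}(\phi)+\gamma\pi)\dd t+\sqrt{2\gamma}\dd\mathsf B .
\]
Apply It\^o's formula to $G(\phi,\tilde\pi)$, and then replace $\tilde\pi$ by $\pi$ in every term. The function $G$ is a cubic polynomial in the modes $|n|_\infty<2K$. By the last claim of Lemma~\ref{lem:scale}, the replacement costs $O_R(K^{C-c_0R/2})$ in $L^p$, with $C$ independent of $R$. Fix $R$ so that this is $O(K^{-1})$. We obtain
\[
\int_0^t(D+X-\bar D)\dd s=-G\Big|_0^t+\gamma\int_0^t(\Delta_\pi G-\ip{\pi,\nabla_\pi G})\dd s+\sqrt{2\gamma}\int_0^t\ip{\nabla_\pi G,\dd\mathsf B}+O(K^{-1}).
\]
Hypercontractivity in $\pi$ gives $|\Delta_\pi G-\ip{\pi,\nabla_\pi G}|_p\lesssim p^{3/2}|G|_p$. By stationarity, Lemma~\ref{lem:scale} and the Burkholder--Davis--Gundy inequality, the left side of \eqref{eq:ind} is $O(K^{-3c_0/4})$. This proves \eqref{eq:ind} for large $\beta$.

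Summing over scales bounds $\hat r_j(t,k)$ for $|k|\le K^{\delta_0}$. For larger $k$, take the least $i$ with $2^{i\delta_0}\ge|k|$, and write $r_j=r_i+\int(\cN_i-\cN_j)$. Corollary~\ref{cor:cond}(b) then gives $|\hat r_j(t,k)|_p\lesssim|k|^C$. We take $s_0=C+4$.
\end{proof}

\section{Dynamical correction}\label{sec:corr}

Fix a small $\epsilon>0$, and put $\eta=\beta^{-1+\epsilon}$ and $\varsigma_0=\beta^{-1/2+\epsilon}$. We call a quantity \emph{negligible} if it is at most $\beta^C\exp(-\beta E_*-\beta^\epsilon)$.

Choose $j$ so that $K=2^j$ is a large fixed power of $\beta$. In the notation of Section~\ref{sec:uv}, put $F(u)=g(A\phi+\cN_j(\phi))$ and $r=gr_j$. Then
\begin{equation}\label{eq:eff}
\dd(v+r)=-(F(u)+\gamma v)\dd t+g\sqrt{2\gamma}\dd\mathsf B .
\end{equation}
By Theorem~\ref{thm:uv} we may assume that $\big|\norm{r(t)}_*\big|_{\beta^3}\le\beta^{-12}$ for $t\le\beta$.

\subsection{Regular states}

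For a state $(u,v)$ let $y=y(Pu)$ and
\[
\sigma^2=E_*+3\eta-E(y)-\tfrac12\norm{Pv}^2 .
\]
Thus $\sigma^2$ is the part of the barrier energy that the low modes leave unused. We call the state \emph{$M$-regular} if $\sigma^2\ge\eta$ and
\begin{gather}
\norm{u-y}_{H^{-\alpha}}+\norm{v-Pv}_*+\norm{F(u)-E'(y)}_*\le M^{-1/4}\sigma,\label{eq:R1}\\
\norm{F(u)-E'(y)-E''(y)(u-y)}_*\le\sigma^2(\sigma+\norm y_{H^1}).\label{eq:R2}
\end{gather}

\begin{lemma}\label{lem:reg}
Fix a sufficiently large $M$. Outside an event of negligible probability, the state is $M$-regular and $\norm r_*\le\beta^{-10}$ at all times in $[0,\beta]$. Moreover, for some $c>0$, the $C^c([0,\beta];H^{-s_0})$ norm of $v$ is at most $\beta^C$ in $L^{\beta^3}$.
\end{lemma}
\begin{proof}
We first show that at a fixed time, up to negligible probability, $\sigma^2\ge2\eta$ and \eqref{eq:R1}--\eqref{eq:R2} hold with an extra factor $\frac12$. We may restrict $(Pu,Pv)$ to a bounded set. By \eqref{eq:dens} its density there is at most $\beta^C\exp(-\beta E_*-3\beta\eta+\beta\sigma^2)$. So the region $\sigma^2<2\eta$ is negligible. Elsewhere it suffices that the conditional probability of failure is at most $2e^{-\beta\sigma^2}$.

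Gaussian concentration gives $\norm{v-Pv}_*\lesssim M^{-1/2}\sigma$ outside probability $e^{-\beta\sigma^2}$. For $u=y+g\psi$ we use Corollary~\ref{cor:cond}(a) with $s=\beta\sigma^2$. It is enough to show that the bounds hold with positive probability at $\psi=W+Z$. With positive probability $|l|^2\le20s$, $Y^4\lesssim s$ and $\Xi\lesssim1$. Since $A\ge M$, Theorem~\ref{thm:var} then gives
\[
g\sz\lesssim\sigma,\qquad\norm{gZ}\le CM^{-1/2}\sigma,\qquad\norm{gZ_j}_{L^3}\le CM^{-1/4}\sigma,
\]
with $C$ independent of $M$. Also $\norm y_{H^1}\le C$ and $g\ll\sigma$. So $\norm{u-y}_{H^{-\alpha}}$ and $\norm{E''(y)(u-y)}_*$ are at most $CM^{-1/2}\sigma$.

The Wick constants of our two covariances differ by a bounded amount. Using also \eqref{eq:mult} and the smoothness of $y$, we get in $\norm\cdot_*$
\[
F(u)-E'(y)-E''(y)(u-y)=P_N\big(3g^2y\wick{\psi_j^2}+g^3\wick{\psi_j^3}\big)+O\big(g^2(\sigma+\norm y_{H^1})\big).
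\]
By \eqref{eq:sup}, \eqref{eq:p1} and \eqref{eq:p2}, the terms containing $W$ are $\lesssim K^{\epsilon'}g\sigma(\sigma+\norm y_{H^1})$ for any $\epsilon'>0$. We choose $\epsilon'$ so that $K^{\epsilon'}g\ll\sqrt\eta$. The remaining terms $3y(gZ_j)^2+(gZ_j)^3$ have $L^1$ norm at most $CM^{-1/2}\sigma^2(\sigma+\norm y_{H^1})$. For large $M$ this proves the claim at a fixed time.

Next let $p=C\beta^3$. Theorem~\ref{thm:uv} at any scale $K'\ge(\beta p)^C$ gives
\[
\big|\norm{v(t)-v(t')}_*\big|_p\lesssim K'^C|t-t'|^{1/2}+K'^{-c}\qquad(|t-t'|\le1).
\]
Optimizing $K'$ and using Kolmogorov's criterion proves the H\"older bound on $v$. The same kind of bound holds for $u$ in $H^{-\alpha}$, by interpolating $\partial_tu=v\in H^{-2}$ with the moments of $u$ in a slightly better space than $H^{-\alpha}$. It then holds for $F(u)$, and for $r$ by \eqref{eq:eff}. A union bound over a time grid of mesh $\beta^{-C}$ finishes the proof.
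\end{proof}

\begin{lemma}\label{lem:near}
Fix $M=M_1$ large. There is $\rho_0>0$ such that every $M_1$-regular state with $|q|=|q(u)|\le\rho_0$ lies within distance $\rho_1$ of $\cS$. With $\varsigma^2=q^2+\eta$, such a state satisfies
\begin{gather}
E(y)\ge E_*-\eta-\tfrac{15}{16}\lambda q^2,\qquad\sigma+\norm v_*\lesssim\varsigma,\qquad\dist_{H^1}(y,\cS)\lesssim\varsigma^\kappa,\label{eq:near}\\
\ip{F(u),e(u)}=-\lambda q+O(\varsigma^{1+\kappa}).\label{eq:force}
\end{gather}
If $L<2\pi$, the last error is $O(\varsigma^3)$.
\end{lemma}
\begin{proof}
By \eqref{eq:R1}, Lemma~\ref{lem:q}(b) applies to $y$, and $q(y)^2\le\frac76q^2+CM^{-1/2}\sigma^2$. Put $\mathsf s=E_*+3\eta-E(y)=\sigma^2+\frac12\norm{Pv}^2$. Then
\[
\mathsf s+c\dist_{H^1}(y,\cS)^{2/\kappa}\le3\eta+\tfrac78\lambda q^2+CM^{-1/2}\mathsf s,
\]
which gives \eqref{eq:near} for large $M$. With $h=h(u)$, $e=e(u)$ and $z=y-h$, we have
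\[
\ip{E'(y)+E''(y)(u-y),e}=-\lambda q+\ip{3hz^2+z^3+3(y^2-h^2)(u-y),e}.
\]
The last term is $O(\varsigma^2)$ if $L>2\pi$, and $O(\varsigma^{3\kappa})$ if $h=0$. Now use \eqref{eq:R2}.
\end{proof}

\subsection{The saddle integral}

\begin{lemma}\label{lem:I}
For fixed $\vartheta/\lambda\ge1$,
\[
\mathcal I(\vartheta)\coloneqq\int_{|q|\le\varsigma_0}e^{-\beta\vartheta q^2}\dd\mu
=\frac12\sqrt{\frac\lambda{2\vartheta-\lambda}}\,\Lambda_\beta\mathcal P_Ne^{-\beta E_*}\big(1+O(\beta^{-\kappa/2+C\epsilon})\big).
\]
\end{lemma}
\begin{proof}
Irregular states contribute a negligible amount. By \eqref{eq:dens} and the first bound in \eqref{eq:near}, so do regular states with $\varsigma_0/2\le|q(u)|\le2\varsigma_0$. Let
\[
\mathcal X=\{x\colon E(y)\le E_*+c,\ |q(y)|\le\varsigma_0\}.
\]
A regular state with $Pu\in\mathcal X$ or $|q(u)|\le\varsigma_0$ has $\sigma\le C\varsigma_0$, and hence $|q(u)-q(y)|\le\varsigma_0/2$. So we may replace the domain of integration by $\{Pu\in\mathcal X\}$. For these states
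\[
q(u)=q(y)+g\ip{\psi,e(y)}+O(\varsigma_0^2),
\]
and dropping the error changes the exponent by $O(\beta\varsigma_0^3)$.

Apply Corollary~\ref{cor:lap} with $z_0=q(y)/g$, so that $|z_0|\le\beta^\epsilon$. Up to a negligible term and a factor $1+O(\beta^{-1/2+C\epsilon})$, the integral $\mathcal I(\vartheta)$ equals
\[
\frac{\int_{\mathcal X}\mathsf D(x)(1+2\vartheta s_x)^{-1/2}e^{-\beta\Phi(x)}\dd x}{\int\mathsf D(x)e^{-\beta E(y(x))}\dd x},\qquad
\Phi(x)=E(y)+\frac{\vartheta q(y)^2}{1+2\vartheta s_x}.
\]
Here $s_x\le1/M$ is the variance of $\ip{\psi,e(y)}$ under the Gaussian law on the fibre with precision $A+3y^2$. The lower integral is over the bounded set in \eqref{eq:dens}. Both integrals have bounded dimension, and their integrands are smooth uniformly in $N$.

The lower phase has two nondegenerate minima, at $\pm1$. If $L\ne2\pi$, then \eqref{eq:coer} shows that $\Phi$ attains its minimum $E_*$ on $P\cS$, nondegenerately in the normal directions. If $L=2\pi$, write $x=x'+x_0$ with $x_0\in\ker(1+\Delta)$. By \eqref{eq:coer0}, $\Phi-E_*\gtrsim|x'|^2+|x_0|^4$. Also $\Phi$ is even and $\Phi(x_0)-E_*=O(|x_0|^4)$. So $\Phi-E_*$ is a quadratic form in $x'$, plus a quartic form in $x_0$, plus $O(|x'||x|^3+|x|^6)$. In all cases Laplace's method gives, uniformly in $N$,
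\[
\mathcal I(\vartheta)=c_N(\vartheta)\Lambda_\beta e^{-\beta E_*}\big(1+O(\beta^{-\kappa/2+C\epsilon})\big),
\]
with $c_N(\vartheta)\simeq1$ independent of $\beta$.

To identify $c_N(\vartheta)$, fix $N$ and apply Laplace's method directly on $H_N$. The amplitude tends to $\exp(\frac32C_N\norm u^2)$. The Hessian of $E+\vartheta q^2$ on $\cS$ is that of $E$ with $-\lambda$ replaced by $2\vartheta-\lambda$. Its null directions give the factor $\Lambda_\beta$, since for $L>2\pi$ the length of $\cS$ is $dL\norm{\partial_1h}$. The two wells give the factor $\frac12$.
\end{proof}

\subsection{The unstable mode}

Suppose that $|q(u(0))|\le\varsigma_0$, and let $t_*$ be the first time at which $|q|=\rho_0$. Put $\mathsf B^e=\int\ip{e(u),\dd\mathsf B}$, with $e$ frozen to a unit vector once \eqref{eq:q} ceases to apply. This is a standard Brownian motion independent of the initial state. Define
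\[
p=\ip{v+r,e(u)},\qquad\zeta(t)=g\sqrt{2\gamma}\int_t^\infty e^{-\nu(s-t)}\dd\mathsf B^e_s,\qquad
\mathsf a=p+(\nu+\gamma)q+\zeta .
\]
We call a path \emph{good} if it satisfies the conclusion of Lemma~\ref{lem:reg} for $M_1$ and for a second value $M_2$, and if
\begin{equation}\label{eq:noise}
\sup_{t\le\beta}|\zeta(t)|\le\varsigma_0,\qquad\sup_{t\le\log^2\beta}g\norm{\mathsf B_t}_*\le\beta^{-1/4}.
\end{equation}
Given the initial state, \eqref{eq:noise} fails with probability at most $e^{-\beta^\epsilon}$.

\begin{lemma}\label{lem:exit}
If $\rho_0$ is small and $C_1$ is large, then every good path with $\mathsf a(0)\ge C_1\varsigma_0^{1+\kappa}$ satisfies $t_*\simeq\log\beta$, $q(t_*)=\rho_0$, and
\[
-C\varsigma_0\le q(t)\le C\varsigma_0+Ce^{-\nu(t_*-t)/2}\qquad(t\le t_*).
\]
\end{lemma}
\begin{proof}
Before $t_*$, the time derivatives of $h(u)$ and $e(u)$ are $O(\norm v_*)$, and that of $h(u)$ is orthogonal to $e(u)$. Both vanish if $L\le2\pi$. So \eqref{eq:eff} and Lemma~\ref{lem:near} give
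\begin{equation}\label{eq:qp}
\dot q=p+O(\varsigma^2),\qquad\dd p=(\lambda q-\gamma p+O(\varsigma^{1+\kappa}))\dd t+g\sqrt{2\gamma}\dd\mathsf B^e .
\end{equation}
Since $\nu(\nu+\gamma)=\lambda$, it follows that
\[
\dot{\mathsf a}=\nu\mathsf a+O(\varsigma^{1+\kappa}),\qquad\dot q=\mathsf a-(\nu+\gamma)q+O(\varsigma_0+\rho_0|q|).
\]
As long as $\mathsf a$ increases, the second equation gives $|q|\lesssim\varsigma_0+\mathsf a$. Hence $\varsigma^{1+\kappa}\lesssim\varsigma_0^{1+\kappa}+\rho_0^\kappa\mathsf a$. By continuity, $\nu\mathsf a/2\le\dot{\mathsf a}\le2\nu\mathsf a$ up to time $t_*$. Since $\mathsf a(0)\lesssim\varsigma_0$, Duhamel's formula for $q$ now gives $q\ge c\,\mathsf a-C\varsigma_0$. The claims follow.
\end{proof}

\subsection{Descent into the well}

\begin{lemma}\label{lem:descent}
If $M_2$ is large, then $\chi_0=1$ on the paths of Lemma~\ref{lem:exit}. Likewise $\chi_0=0$ on good paths with $\mathsf a(0)\le-C_1\varsigma_0^{1+\kappa}$.
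\end{lemma}
\begin{proof}
The two claims have the same proof. If the first fails, there are good paths $u_n$ with $\chi_0=0$, along which $M_2\to\infty$, $\beta\to\infty$, and $N$ converges in $[N_0,\infty]$. Shift time so that $t_*=0$. Let $y_n$ be the profiles for $M_2$. They are bounded in $H^1$, the velocities are bounded in $\norm\cdot_*$, and the left side of \eqref{eq:R1} tends to zero. Along a subsequence, $u_n$ therefore converges in $H^{-\alpha}$ and $y_n$ converges in $L^4$, locally uniformly in time, to the same $u\in L^\infty(\mathbb R;H^1)$. By \eqref{eq:eff} and \eqref{eq:R1},
\[
\partial_{tt}u+\gamma\partial_tu+E'(u)=0,\qquad E(u(t))\le E_* .
\]
By Lemmas~\ref{lem:q}(b), \ref{lem:near} and \ref{lem:exit}, we have $q(u(0))=\rho_0$ and $q\ge0$ for $t\le0$. Moreover $\dist_{H^1}(u,\cS)+\norm{\partial_tu}_*$ decays exponentially as $t\to-\infty$.

It suffices to show that $u$ reaches the interior of $\cD_+$ with $q\ge0$ up to that time. By Lemma~\ref{lem:q}(c), $u_n$ then reaches $\cD_+$ before $\cD_-$ for large $n$, a contradiction.

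\emph{The case $\gamma>0$.} Testing the equation with $u$ and a cutoff in time bounds $\partial_tu$ in $L^2$ on unit time intervals. Since $u^3\in L^\infty L^2$, the solution has finite energy and satisfies the energy identity. So $E(u)+\frac12\norm{\partial_tu}^2$ is bounded and nonincreasing, and $\int\norm{\partial_tu}^2\dd t<\infty$. Its limit at $-\infty$ is therefore $E_*$, and its value at $0$ is strictly smaller. By \eqref{eq:coer}, $q$ cannot vanish for $t\ge0$. Any weak limit of $u(t)$ as $t\to\infty$ is a critical point with $E<E_*$ and $q\ge0$. By Lemma~\ref{lem:q} it equals $1$.

\emph{The case $\gamma=0$, $L\le2\pi$.} Let $z$ be the difference of $u$ and a spatial translate of $u$. It has mean zero, and $-\Delta-1\ge0$ on such functions. Duhamel's formula from $-\infty$ gives
\[
\norm{z(t)}_{H^1}\lesssim\int_{-\infty}^t(1+t-s)\norm{u(s)}_{H^1}^2\norm{z(s)}_{H^1}\dd s,
\]
so $z=0$ by Gr\"onwall's inequality. Thus $u$ is constant in space. It equals $\sqrt2/\cosh(t-t_0)$ for some $t_0$, and so it is positive and passes through $1$.

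\emph{The case $\gamma=0$, $L>2\pi$.} By Lemma~\ref{lem:exit}, $q(u_n)$ passes from $\rho_0/2$ to $\rho_0$ in a bounded time. At some moment of this passage $\norm{v_n}_*\ge c$, and regularity forces $E(y_n)\le E_*-c'$. The constant $c'>0$ does not depend on $E_0$, $M_2$ or $N$. So at some time $q(u)>0$ and $E(u)\le E_*^\infty-c'/2$, provided $N_0$ is large. If $E_0\ge E_*^\infty-c'/2$, this point lies in the interior of $\cD_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi$ be the probability density proportional to $e^{-\beta\lambda t^2}$ on $[-\varsigma_0,\varsigma_0]$. Its normalizing factor is $\sqrt{\beta\lambda/\pi}\,(1+O(e^{-\beta^\epsilon}))$. Apply Lemma~\ref{lem:flux} to $\Theta(u)=\int_{-\infty}^{q(u)}\varphi$. This gives $\cR=2\E[\varphi(q)\dot q\,\chi_0]$, evaluated at time $0$.

The exceptional events of Lemma~\ref{lem:reg} contribute a negligible amount, by H\"older's inequality with exponent $\beta^2$. The failure of \eqref{eq:noise} contributes $O(\beta^Ce^{-\beta^\epsilon}\mathcal I(\lambda))$. On good paths $\dot q=p+O(\varsigma_0^2)$ and $|p|\lesssim\varsigma_0$, and $\chi_0=1_{\mathsf a>0}$ unless $|\mathsf a|<C_1\varsigma_0^{1+\kappa}$. Given $u$, the variables $p$ and $\zeta$ are independent centred Gaussians with variances $g^2$ and $g^2\gamma/\nu$. So the undecided case has conditional probability $O(\varsigma_0^{1+\kappa}/g)$, and
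\[
\cR=2\E\big[\varphi(q)\,p\,1_{p+\zeta>-(\nu+\gamma)q}\big]+O\big(\beta^{-\kappa/2+C\epsilon}\mathcal I(\lambda)\big).
\]
By Gaussian integration by parts, the conditional expectation of $p\,1_{p+\zeta>-(\nu+\gamma)q}$ is $g^2$ times the density of $p+\zeta$ at $(\nu+\gamma)q$. It equals $g\nu(2\pi\lambda)^{-1/2}e^{-\beta\lambda q^2/2}$. The main term is therefore
\[
2\sqrt{\frac{\beta\lambda}\pi}\,\frac{g\nu}{\sqrt{2\pi\lambda}}\,\mathcal I(3\lambda/2)=\frac{\sqrt2\,\nu}\pi\,\mathcal I(3\lambda/2).
\]
Lemma~\ref{lem:I} gives the stated formula, since $\epsilon$ is arbitrary.
\end{proof}

\subsection{The zero mode without damping}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Every transition contains a zero of $q=L^{d/2}\bar u$, which gives the upper bound. The same remark and Theorem~\ref{thm:main} give $\cR_{\rm TST}\gtrsim e^{-\beta E_*}$.

For the lower bound, define $\eta$ with $\epsilon/3$ in place of $\epsilon$. Call a zero of $q$ \emph{fast} if $|\dot q|\ge w\coloneqq C_2\eta^{3/2}$ there, where $C_2$ is large. By Rice's formula the velocity at a zero has density proportional to $|p|e^{-\beta p^2/2}$. So all but a fraction $O(\beta w^2)=O(\beta^{-2+\epsilon})$ of the zeros are fast.

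We count the fast zeros in $[\beta/2,\beta/2+1]$. Between two of them $\dot q$ vanishes. Their number is thus bounded by a power of $1/w$ and of the H\"older norm of $v$. By Lemma~\ref{lem:reg} and H\"older's inequality, the exceptional event of that lemma contributes a negligible amount to the expected number. We work outside this event, with $M=M_1$.

Start from a fast zero with $\dot q>0$. We have $\dot q=p+O(\beta^{-10})$. While $0\le q\le\rho_0$, Lemma~\ref{lem:near} gives $\dot p\ge q/2-C\eta^{3/2}$. By comparison with the linear equation, $p\ge\frac w2\cosh(t/\sqrt2)$ at time $t$ after the zero, if $C_2$ is large. So $q$ increases to $\rho_0$ in time $O(\log\beta)$.

To continue, consider the energy deficit of the zero mode,
\[
\mathsf d=E_*+3\eta-E(\bar u)-\tfrac12p^2 .
\]
Since $\bar y=\bar u$ and $L<2\pi$, convexity of the quartic term gives $E(y)\ge E(\bar u)+c\norm{y-\bar u}_{H^1}^2$. Hence
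\[
\mathsf d\gtrsim\sigma^2+\norm{y-\bar u}_{H^1}^2\ge\eta .
\]
Both $y-\bar u$ and $u-y$ have mean zero, so \eqref{eq:R1} and \eqref{eq:R2} give $\ip{F(u),e}=\ip{E'(\bar u),e}+O(\mathsf d)$. Therefore
\[
|\dot{\mathsf d}|\lesssim|p|\,\mathsf d+\beta^{-10}.
\]
As long as $p>0$ and $\bar u\le1$, the integral of $|p|$ is bounded. At the zero $\mathsf d\le3\eta$, so Gr\"onwall's inequality gives $\mathsf d\lesssim\eta$. Thus $\frac12p^2=E_*-E(\bar u)-O(\eta)$ stays bounded below after $q$ has passed $\rho_0$. It follows that $\bar u$ increases to $1$, and that $\norm{u-\bar u}_{H^{-\alpha}}\lesssim\sqrt\eta$ at that time. The path has then entered $\cD'_+$.

Regularity is unchanged under $v\mapsto-v$, so the same argument applies backwards in time. The zero is therefore the only one between a visit to $\cD'_-$ and a visit to $\cD'_+$. The case $\dot q<0$ is symmetric. So each of these fast zeros belongs to a transition of its own, which proves the lower bound.
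\end{proof}

\end{document}
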